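\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\dq{/\!\!/}
\newcommand*\EINV{\mathrm{EINV}}
\newcommand*\cA{\mathcal{A}}
\newcommand*\cP{\mathcal{P}}
\newcommand*\cU{\mathcal{U}}
\let\defn\textbf

\begin{document}

\title{Ergodic decompositions and comparison of Borel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chen's theorem that, for a Borel action of a countable group, the decomposition into minimal components for a suitable Polish topology is also an ergodic decomposition, both for invariant probability measures and for regular invariant $\sigma$-finite measures.  The topology is chosen so that any two basic sets are comparable under equidecomposition on each component.  The Farrell--Varadarajan theorem, on which the original proof rests, is not used; we obtain it as a corollary.
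\end{abstract}

\section{Introduction}

In this paper, we give an elementary proof of the main theorem of Chen \cite{Ch}, which relates two ways of cutting an action of a countable group into indecomposable pieces.

If a countable group acts continuously on a Polish space $X$, then grouping together the points with the same orbit closure partitions $X$ into \defn{components}, on each of which the action is minimal.  A component may well carry many invariant measures.  Chen showed that this multiplicity disappears after a change of topology, even among the $\sigma$-finite measures which are \defn{regular}, i.e., give finite positive measure to some open set.  We state his result informally here, and in full as Theorem~\ref{thm:main}.

\begin{theorem}[Chen]
\label{thm:intro}
Let a countable group act in a Borel way on a Polish space $X$.  There is a finer Polish topology on $X$, with the same Borel sets, in which the action is continuous and:
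\begin{itemize}
\item  The regular invariant measures on any one component are ergodic and proportional to each other.
\item  The components carrying a regular invariant measure form a Borel set $R$, and those carrying an invariant probability measure form a Borel set $P \subseteq R$.
\item  Sending a component to its measure identifies, in a Borel way, $R$ with the regular ergodic invariant measures up to scaling, and $P$ with the ergodic invariant probability measures.
\end{itemize}
\end{theorem}

The only earlier proof we know is that of \cite[\S\S2--3]{Ch}.  It applies the uniform ergodic decomposition theorem of Farrell \cite{Far} and Varadarajan \cite{Var} to each basic open set, refines the topology accordingly, and iterates.  Further iterations, organized by clubs of topologies, then arrange the required properties of the space of components and of $R, P$.  These involve following the decomposition through increasing joins of topologies, by means of inverse limits of quasi-Polish spaces.

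We replace this with two observations.  First, the greedy matching of two Borel sets $A, B$ produces an invariant Borel set $D(A, B)$ on which $B$ embeds into $A$, and off which $A$ embeds into $B$.  If the topology has a basis which is a countable algebra closed under $D$, then any two basic sets are comparable on each component, and uniqueness of measures follows in a few lines (Lemma~\ref{lm:unique}).  Second, any Polish refinement of the topology on the \emph{space of components} lifts to $X$ without affecting the components (Lemma~\ref{lm:lift}), so that $R, P$ can be dealt with in one step at the end.  Thus we never consider a limit of decompositions.  Nor do we use any ergodic decomposition theorem, any ergodic theorem, or Nadkarni's theorem.  Apart from basic measure theory, the proof quotes only the four textbook facts listed in Section~\ref{sec:top}.

Several ingredients come from earlier work.  The greedy matching is the comparison lemma of Becker--Kechris \cite[4.5.1]{BK}, which also appears in \cite[\S4]{Ch} for a different purpose.  Comparison, and the closing off of a countable algebra of Borel sets, are familiar from proofs of Nadkarni's theorem \cite{Nad}, \cite[\S4]{BK}.  Those proofs \emph{construct} invariant probability measures, and can be extended to give the Farrell--Varadarajan theorem (see \cite[\S5]{KW}); here we need only the much easier uniqueness.  The closest precedent for Lemma~\ref{lm:unique} is Yuasa's theorem \cite{Yua} that a homeomorphism of a compact zero-dimensional metric space is uniquely ergodic iff any two clopen sets are comparable in measure.  Once uniqueness is known, our passage to $\sigma$-finite measures, use of the Lusin--Souslin theorem, and choice of the set $S$ in Theorem~\ref{thm:main} follow \cite[\S3]{Ch}.

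\section{Minimal components}
\label{sec:top}

By a \defn{refinement} of a Polish topology, we mean a finer Polish topology with the same Borel sets.  We will use the following classical facts.
\begin{enumerate}
\item[(A)]  \cite[13.1, 13.3]{Kec}  Each Borel subset of a Polish space is clopen in some refinement.  Countably many refinements of a Polish topology together generate a refinement.
\item[(B)]  \cite[8.19]{Kec} (Sierpi\'nski)  A separable metrizable space which is the image of a Polish space under a continuous open map is Polish.
\item[(C)]  \cite[15.2]{Kec} (Lusin--Souslin)  A Borel injection between standard Borel spaces has Borel image, and is a Borel isomorphism onto it.
\item[(D)]  \cite[\S17.E]{Kec}  For a standard Borel space $X$, the set $\cP(X)$ of Borel probability measures on $X$ is standard Borel, with the $\sigma$-algebra generated by the maps $\mu \mapsto \mu(B)$ for Borel $B \subseteq X$.
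\end{enumerate}

Throughout, $\Gamma = \{\gamma_0, \gamma_1, \dotsc\}$ is a countable group, with $\gamma_0 = 1$, acting in a Borel way on a standard Borel space $X$.  We write $E$ for the orbit equivalence relation and $[A]_E := \bigcup_n \gamma_n A$ for the \defn{saturation} of $A \subseteq X$.  As in \cite{Ch}, a \defn{good topology} is a Polish topology on $X$, with the given Borel sets, for which $\Gamma$ acts by homeomorphisms.

Given a good topology, let $X \dq E$ be the set of components, with the quotient topology induced by the projection $p : X \to X \dq E$; this is the \defn{topological ergodic decomposition}.  An open set $U$ meets $\overline{\Gamma x}$ iff $x \in [U]_E$.  Hence two points lie in the same component iff they lie in the same invariant open sets, and
\begin{equation}
\label{eq:sat}
p^{-1}(p(U)) = [U]_E \qquad\text{for open } U \subseteq X.
\end{equation}
In particular, $p$ is open, $X \dq E$ is $T_0$, and \emph{if an open set meets a component, then its translates cover that component}.

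\subsection{Two refinements}

\begin{lemma}
\label{lm:algebra}
Let $\tau_0$ be a Polish topology on $X$ with the given Borel sets, and let $D$ be any binary operation on the Borel sets.  There is a good topology $\tau \supseteq \tau_0$ with a countable basis $\cA$ which is a Boolean algebra of sets closed under translations, saturation, and $D$.  For such $\tau$, the space $X \dq E$ is Polish.
\end{lemma}
\begin{proof}
For each Borel set $A$, use (A) to choose a refinement $\tau_A$ of $\tau_0$ in which $A$ is open, and a countable basis $\cU_A$ for $\tau_A$.  Closing off $\{X\}$ in $\omega$ steps, we get a countable algebra $\cA$ of Borel sets, closed under translations, saturation, and $D$, such that $\cU_A \subseteq \cA$ for all $A \in \cA$.  The topology $\tau$ with basis $\cA$ is generated by the $\tau_A$ for $A \in \cA$, so it is a refinement of $\tau_0$ by (A).  It is good because $\cA$ is closed under translations.

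The sets $p(A)$ for $A \in \cA$ form a basis for $X \dq E$, and are clopen by \eqref{eq:sat}.  A $T_0$ space with a countable clopen basis embeds into $2^{\mathbb N}$, so $X \dq E$ is Polish by (B).
\end{proof}

The next lemma is a variant of one in \cite[\S2.1]{Ch}, where invariant closed sets are adjoined to the topology.

\begin{lemma}
\label{lm:lift}
Let $\tau$ be a good topology for which $Y := X \dq E$ is Polish, and let $\sigma$ be a refinement of the topology of $Y$.  Then the topology $\tau'$ with basis
\[
\{U \cap p^{-1}(V) \mid U \in \tau,\ V \in \sigma\}
\]
is good, has the same components as $\tau$, agrees with $\tau$ on each component, and induces the quotient topology $\sigma$ on $Y$.
\end{lemma}
\begin{proof}
The map $x \mapsto (x, p(x))$ is a homeomorphism from $(X, \tau')$ onto the graph of $p$ in $(X, \tau) \times (Y, \sigma)$.  This graph is closed, since it is already closed for the original topology of $Y$.  So $\tau'$ is Polish; and it is good, since the basic sets are Borel and are permuted by $\Gamma$.  By \eqref{eq:sat},
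\[
[U \cap p^{-1}(V)]_E = p^{-1}(p(U) \cap V),
\]
so the invariant $\tau'$-open sets are exactly the $p^{-1}(V)$ for $V \in \sigma$.  This identifies the components and the quotient topology.  Finally, each $p^{-1}(V)$ contains or misses any given component, so $\tau, \tau'$ agree there.
\end{proof}

\section{Invariant measures on components}
\label{sec:meas}

All measures are Borel, and we regard a measure $\mu$ on a Borel set $W \subseteq X$ also as a measure on $X$ vanishing off $W$.  It is an \defn{invariant measure on $W$} (i.e., is $E|W$-invariant) if $\mu(\gamma B) = \mu(B)$ for all $\gamma \in \Gamma$ and Borel $B$ with $B, \gamma B \subseteq W$.  It is \defn{ergodic} if every $E$-invariant Borel set is null or conull.  We write $\EINV_{E|W} \subseteq \cP(X)$ for the set of ergodic invariant probability measures on $W$.  Regular measures, as defined in the introduction, are also called \emph{non-totally-singular} in \cite{Ch}.

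\begin{theorem}[{Chen \cite[\S3]{Ch}}]
\label{thm:main}
Every Polish topology on $X$ with the given Borel sets is contained in a good topology such that:
\begin{enumerate}
\item[(i)]  $X \dq E$ is Polish;
\item[(ii)]  on each component, any two regular invariant measures are proportional, and every such measure is ergodic;
\item[(iii)]  the set $R$ of components carrying a regular invariant measure, and the set $P$ of components carrying an invariant probability measure, are clopen in $X \dq E$;
\item[(iv)]  there are an open set $S \supseteq p^{-1}(P)$ with $[S]_E = p^{-1}(R)$ (so that $p(S) = R$), and a Borel isomorphism
\[
R \longrightarrow \EINV_{E|S}, \qquad C \longmapsto \mu_C,
\]
such that $\mu_C(S \cap C) = 1$ and $\mu_C$ is the restriction to $S \cap C$ of a regular invariant measure on $C$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rmk:ergodic}
For any good topology, a nonzero ergodic measure is concentrated on a single component: for each $U$ in a countable basis, take whichever of $[U]_E$ and $X \setminus [U]_E$ is conull, and intersect these sets.  So (ii) and (iv) account for all regular ergodic invariant measures on $X$, each represented up to scaling by its normalized restriction to $S$.  This is the meaning of the last assertion of Theorem~\ref{thm:intro}.
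\end{remark}

For Borel sets $A, B$, write $A \preceq B$ if there is a Borel injection $A \to B$ with graph contained in $E$.  Such a map is a countable union of restrictions of translations, so $\mu(A) \le \mu(B)$ for every invariant measure $\mu$ on a set containing $A \cup B$.

\begin{lemma}[{Becker--Kechris \cite[4.5.1]{BK}}]
\label{lm:compare}
For any Borel $A, B \subseteq X$, there is an invariant Borel set $D = D(A, B)$ such that $B \cap D \preceq A \cap D$ and $A \setminus D \preceq B \setminus D$.
\end{lemma}
\begin{proof}
At stage $n$, match $x \in A$ with $\gamma_n x \in B$ whenever both are still unmatched.  That is, put
\[
A_n := \Bigl(A \setminus \bigcup_{m < n} A_m\Bigr) \cap \gamma_n^{-1} \Bigl(B \setminus \bigcup_{m < n} \gamma_m A_m\Bigr),
\]
and let $A' := A \setminus \bigcup_n A_n$ and $B' := B \setminus \bigcup_n \gamma_n A_n$.  The maps $\gamma_n|A_n$ combine into a Borel bijection $A \setminus A' \to B \setminus B'$.  No orbit meets both $A'$ and $B'$, since $x \in A'$ and $\gamma_n x \in B'$ would give $x \in A_n$.  So we may take $D := [A']_E$.
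\end{proof}

The following is the main step.

\begin{lemma}
\label{lm:unique}
Let $\tau, \cA$ be as in Lemma~\ref{lm:algebra}, for the operation $D$ of Lemma~\ref{lm:compare}.  For each $U \in \cA$ and each component $C$, there is at most one invariant probability measure on $U \cap C$.
\end{lemma}
\begin{proof}
Suppose $\mu \ne \nu$ are two such measures.  The positive and negative parts of $\mu - \nu$ are mutually singular and have the same nonzero mass.  They are also invariant on $U \cap C$, by the formula $(\mu - \nu)^+(B) = \sup_{B' \subseteq B} (\mu - \nu)(B')$ and its symmetric counterpart.  Replacing $\mu, \nu$ by these parts, normalized, we may assume that $\mu(Z) = 1$ and $\nu(Z) = 0$ for some Borel set $Z$.

Since the algebra $\cA$ generates the Borel sets, there is $A \in \cA$ with $(\mu + \nu)(A \mathbin\triangle Z) < 1/2$.  Replace $A$ by $A \cap U$, which changes it by a null set, and put $B := U \setminus A$.  Then
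\[
\mu(A) > \tfrac12 > \mu(B), \qquad \nu(A) < \tfrac12 < \nu(B).
\]
But $D(A, B)$ is invariant and open, so it contains or misses $C$.  In the first case $B \cap C \preceq A \cap C$, whence $\nu(B) \le \nu(A)$.  In the second case $A \cap C \preceq B \cap C$, whence $\mu(A) \le \mu(B)$.  Either way we have a contradiction.
\end{proof}

To pass between $U \cap C$ and $C$, we use a well-known fact (see e.g., \cite[3.2]{DJK}).

\begin{lemma}
\label{lm:extend}
A finite invariant measure $\nu$ on a Borel set $W$ is the restriction of a unique invariant measure $\mu$ on $[W]_E$, and $\mu$ is $\sigma$-finite.
\end{lemma}
\begin{proof}
Partition $[W]_E$ into the sets $X_n := \{x \mid n \text{ is least with } \gamma_n x \in W\}$, so that $X_0 = W$.  Invariance forces $\mu(B) = \sum_n \nu(\gamma_n (B \cap X_n))$, and this formula defines a $\sigma$-finite extension of $\nu$.  To check $\mu(B) = \mu(\gamma B)$, we may assume by countable additivity that $B \subseteq X_m$ and $\gamma B \subseteq X_n$ for some $m, n$.  Then $\gamma_m B$ and $\gamma_n \gamma B$ are translates of each other inside $W$, so $\mu(B) = \nu(\gamma_m B) = \nu(\gamma_n \gamma B) = \mu(\gamma B)$.
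\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Starting from the given topology, take $\tau, \cA$ as in Lemma~\ref{lm:unique}, so that $Y := X \dq E$ is Polish.  We first prove the theorem for $\tau$, but with $R, P, S$ merely Borel.

For (ii), let $\mu, \nu$ be regular invariant measures on a component $C$, and fix $x \in C$.  For each of $\mu, \nu$, the translates of an open set of finite positive measure cover $C$.  So $x$ has a neighborhood $U \in \cA$ on which both measures are finite.  Both are positive on $U$, because the translates of $U$ also cover $C$.  After scaling so that $\mu(U) = \nu(U) = 1$, the measures agree on $U \cap C$ by Lemma~\ref{lm:unique}, hence on $[U \cap C]_E = C$ by Lemma~\ref{lm:extend}.  If $Z$ is an invariant Borel set with $\mu(Z) > 0$, then $0 < \mu(U \cap Z) < \infty$, so $\mu|Z$ is a regular invariant measure on $C$.  It is thus proportional to $\mu$, i.e., $Z$ is conull.  So $\mu$ is ergodic.

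Next, enumerate $\cA = \{U_0, U_1, \dotsc\}$ with $U_0 = X$, and put
\[
G_n := \{(C, \mu) \in Y \times \cP(X) \mid \mu \text{ is an invariant measure on } U_n \cap C\}.
\]
This set is Borel, being defined by the countably many conditions
\[
\mu(U_n) = 1, \qquad \mu([A]_E) = \chi_{p(A)}(C), \qquad \mu(\gamma B) = \mu(B),
\]
for $\gamma \in \Gamma$ and $A, B \in \cA$ with $B \subseteq U_n \cap \gamma^{-1} U_n$.  Indeed, the middle conditions say that $\mu(C) = 1$; and the last ones extend to all Borel $B \subseteq U_n \cap \gamma^{-1} U_n$, since a finite measure is determined by its values on a generating algebra.  By Lemma~\ref{lm:unique}, $G_n$ projects injectively to $Y$.  So by (C) and (D), it is the graph of a Borel function on a Borel set $P_n \subseteq Y$.  We have
\[
P = P_0, \qquad R = \bigcup_n P_n,
\]
where in the second equation, $\subseteq$ was seen in the proof of (ii) and $\supseteq$ follows from Lemma~\ref{lm:extend}.  Put
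\[
R_n := P_n \setminus \bigcup_{m < n} P_m, \qquad S := \bigcup_n \bigl(U_n \cap p^{-1}(R_n)\bigr).
\]
For $C \in R_n$, the set $S \cap C = U_n \cap C$ is nonempty, hence has saturation $C$.  Thus $[S]_E = p^{-1}(R)$; and $p^{-1}(P) \subseteq S$ since $U_0 = X$.

For $C \in R_n$, let $\mu_C$ be the measure with $(C, \mu_C) \in G_n$, i.e., the unique invariant probability measure on $S \cap C$.  By Lemma~\ref{lm:extend}, it is the restriction of a regular invariant measure on $C$, so it is ergodic by (ii).  Hence $C \mapsto \mu_C$ is a Borel injection $R \to \EINV_{E|S}$.  It is onto, since by Remark~\ref{rmk:ergodic} any $\mu \in \EINV_{E|S}$ is concentrated on $S \cap C$ for some $C \in p(S) = R$, and so equals $\mu_C$.  By (C), it is a Borel isomorphism.

Finally, use (A) to find a refinement $\sigma$ of the topology of $Y$ in which $R$ and all $R_n$ (including $R_0 = P$) are clopen, and pass to the topology $\tau'$ of Lemma~\ref{lm:lift}.  The components and their topologies are unchanged, hence so are the regular invariant measures on them and the sets $R, P$.  Now $X \dq E = (Y, \sigma)$ is Polish, $R, P$ are clopen, and $S$ is open, so (i)--(iv) hold.
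\end{proof}

We close by recovering the classical decomposition.  For this we use the disintegration theorem \cite[17.35]{Kec}: for a Borel map $p : X \to Y$ between standard Borel spaces and $\mu \in \cP(X)$, there is a Borel map $y \mapsto \nu_y \in \cP(X)$, unique $p_*\mu$-a.e., such that $\mu = \int \nu_y \,dp_*\mu(y)$ and $\nu_y(p^{-1}(y)) = 1$ for $p_*\mu$-a.e.\ $y$.

\begin{corollary}[Farrell \cite{Far}, Varadarajan \cite{Var}]
If $X$ carries an invariant probability measure, then there is an invariant Borel surjection $q : X \to \EINV_E$ such that each $e \in \EINV_E$ is the only invariant probability measure on $q^{-1}(e)$, and $\mu = \int q \,d\mu$ for every invariant probability measure $\mu$ on $X$.
\end{corollary}
\begin{proof}
Take a topology as in Theorem~\ref{thm:main}.  Let $\mu$ be any invariant probability measure, and let $(\nu_C)_C$ be its disintegration over $p$.  For each $\gamma \in \Gamma$, the family $(\gamma_* \nu_C)_C$ is another disintegration of $\mu$.  So for almost every $C$, the measure $\nu_C$ is invariant, whence $C \in P$ and $\nu_C = \mu_C$.  Thus $\mu(p^{-1}(P)) = 1$ and $\mu = \int \mu_{p(x)} \,d\mu(x)$.  In particular, there is some $C_0 \in P$.  Put $q(x) := \mu_{p(x)}$ on $p^{-1}(P)$, and $q(x) := \mu_{C_0}$ on the complement, which we have just seen is null for all invariant probability measures.  The remaining claims follow from (ii) and Remark~\ref{rmk:ergodic}.
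\end{proof}

\end{document}
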